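\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{\mathbb{C}}

\begin{document}

\title{Injective Hard Lefschetz for Matroids\\ by Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Swartz and Hausel that a
coloop-free matroid satisfies injective Hard Lefschetz, and hence the
$g$-inequalities. We keep Swartz's induction on series classes, but use
no Hard Lefschetz theorem, no shelling or ear decomposition, and no
Cohen--Macaulay theory. One differentiation and one count of points do
their work. The same induction applies to the cohomology rings of toric
hyperk\"ahler varieties.
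\end{abstract}

\section{Introduction}

Stanley \cite{stanley-toric} deduced McMullen's conditions on the face
numbers of a simplicial polytope from the Hard Lefschetz theorem. Part
of these conditions persists for the complex of independent sets of a
matroid. For a matroid $M$ of rank $k$ put
$$h_M(z)=\sum_i h_iz^i=\sum_{F\ {\rm independent}}z^{|F|}(1-z)^{k-|F|},
\qquad g_i=h_i-h_{i-1}.$$
If $g=\binom{n_i}{i}+\dots+\binom{n_r}{r}$ with $n_i>\dots>n_r\geq r\geq1$,
let $g^{\langle i\rangle}=\binom{n_i+1}{i+1}+\dots+\binom{n_r+1}{r+1}$,
and let $0^{\langle i\rangle}=0$. The theorem in question,
\cite[Theorem 5.1]{hausel}, says that if $M$ has no coloops then
\begin{equation}\label{less}
h_i\leq h_j\qquad(i\leq j\leq k-i),
\end{equation}
and the {\em $g$-inequalities} hold:
\begin{equation}\label{gineq}
g_i\geq0\quad(1\leq i\leq\lfloor k/2\rfloor),\qquad
g_{i+1}\leq g_i^{\langle i\rangle}\quad(1\leq i<\lfloor k/2\rfloor).
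\end{equation}
Both follow from an algebraic statement: in a suitable Artinian
reduction $R$ of the face ring of $M$, some linear form $\omega$ makes
$\omega^{k-2i}:R_i\to R_{k-i}$ injective for all $i\leq k/2$.

Chari \cite{chari} obtained (\ref{less}) from an ear decomposition.
Hausel and Sturmfels \cite{hausel-sturmfels} proved the algebraic
statement for rationally representable matroids, where $R$ is the
cohomology of a toric hyperk\"ahler variety. Swartz \cite{swartz}
proved it for all matroids, and Hausel \cite{hausel} gave a proof from
Chari's theorem modelled on Morse theory. There are later extensions to
convex ear decompositions \cite{swartz-ears}, semiprojective varieties
\cite{hausel-villegas} and doubly Cohen--Macaulay complexes \cite{app},
all resting on deeper Lefschetz theorems.

The simplest proof we know of is Swartz's. It splits the ring along a
series class, carries an arbitrary direct sum of circuits through the
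induction, and ends with Hard Lefschetz for products of projective
spaces. It also needs the Hilbert function of $R$ in advance, which comes
from the Cohen--Macaulay property of matroid complexes.

Our proof retains Swartz's splitting, the sequence (\ref{seq}) below,
and dispenses with the other ingredients. Differentiation
(Lemma~\ref{diff}) absorbs each circuit as it appears. This removes both
Hard Lefschetz and the enlarged induction hypothesis. A count of points
(Lemma~\ref{points}) makes the sequence exact, so the Hilbert function
comes out of the induction. Beyond the basics of matroid duality, the
only result we quote for (\ref{less}) and (\ref{gineq}) is Macaulay's
theorem, in the last line.

Both lemmas adapt older ideas. Reid, Roberts and Roitman \cite{rrr} used
differentiation to prove the Lefschetz property of monomial complete
intersections; we apply it to an arbitrary graded module. The count of
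points comes from the theory of box splines \cite{deboor-ron,brs}.

In Section~\ref{rings} we introduce the rings, in Section~\ref{trunc} we
prove the differentiation lemma, and in Section~\ref{main} we complete
the proof for all coloop-free matroids. Section~\ref{hk} is a complement
on toric hyperk\"ahler varieties. There the elementary argument handles
a general class in $H^2$. For the prescribed K\"ahler class of
\cite[Theorem 4.1]{hausel} we still need the classical Hard Lefschetz
theorem, and we claim no simplification of that step.

\section{Matroids and their rings}
\label{rings}

Let $M$ be a matroid on a finite set $E$, of rank $k$ and corank
$d=|E|-k$. Loops are allowed. Note that $h_M(1)$ is the number of bases.
Let $S=\C[y_1,\dots,y_d]$. Given linear forms $a=(a_e)_{e\in E}$ in $S$,
write $a_F=\prod_{e\in F}a_e$ and set
$$R(M,a)=S/(a_C:\ C\mbox{ a circuit of }M).$$
We call $a$ {\em admissible} if $(a_e)_{e\notin B}$ is a basis of $S_1$
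for every basis $B$ of $M$. This is a non-empty Zariski open condition.
For admissible $a$ the map $\C[x_e:e\in E]\to S$, $x_e\mapsto a_e$, is
onto, and it presents $R(M,a)$ as the face ring of $M$ modulo $k$ linear
forms.

\begin{definition}
A graded $\C[\omega]$-module $V$, where $\deg\omega=1$, satisfies
${\rm IHL}(k)$ if $\omega^s:V_i\to V_{i+s}$ is injective whenever
$s\geq0$ and $2i+s\leq k$.

A pair $(a,\omega)\in S_1^E\times S_1$ is {\em good} for $M$ if $a$ is
admissible, and $R(M,a)$ has Hilbert series $h_M$ and satisfies
${\rm IHL}(k)$ for $\omega$.
\end{definition}

\begin{lemma}\label{points}
If $a$ is admissible, then $\dim_\C R(M,a)\geq h_M(1)$. Consequently the
good pairs form a Zariski open set.
\end{lemma}

\begin{proof}
Write $R=R(M,a)$. Any $d+1$ of the $a_e$ are linearly dependent, so for
general constants $c_e$ no $d+1$ of the equations $a_e=c_e$ have a
common solution in $\C^d$. Each basis $B$ determines a point $p_B$ by
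$a_e=c_e$ for $e\notin B$, and these $h_M(1)$ points are distinct.

A circuit $C$ lies in no basis, so $\prod_{e\in C}(a_e-c_e)$ vanishes at
every $p_B$. Thus $a_C$ agrees on these points with a polynomial of
lower degree. By induction on the degree, any homogeneous polynomials
that span $R$ also span all functions on the points. This proves the
inequality.

It follows that a pair with $a$ admissible is good exactly when
\begin{align*}
\dim R_j&\leq h_j&&(0\leq j\leq k+1),\\
\dim(R/\omega^sR)_{i+s}&\leq h_{i+s}-h_i&&(i,s\geq0,\ 2i+s\leq k).
\end{align*}
Indeed, the first line gives $R_j=0$ for $j>k$ and then forces
$\dim R_j=h_j$ for all $j$. Given this, the second line expresses
injectivity. Each left side is the corank of a matrix depending
polynomially on $(a,\omega)$, so these finitely many conditions are open.
\end{proof}

\section{Injective Hard Lefschetz for truncated polynomials}
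\label{trunc}

\begin{lemma}\label{diff}
Let $V$ be a graded $\C[x]$-module satisfying ${\rm IHL}(l)$ for $x$,
and let $m\geq1$. Then $V[t]/t^mV[t]$, with $\deg t=1$, satisfies
${\rm IHL}(l+m-1)$ for $\omega=x+t$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being the hypothesis. Let
$f\in V[t]$ be homogeneous of degree $i$ and of degree less than $m$ in
$t$. Suppose that $\omega^sf\in t^mV[t]$, where $2i+s\leq l+m-1$. With a
prime denoting $d/dt$, we have
$$\omega^{s+1}f'=\omega\,(\omega^sf)'-s\,\omega^sf\ \in\ t^{m-1}V[t].$$
As $2(i-1)+(s+1)\leq l+m-2$, induction gives $f'\in t^{m-1}V[t]$. Hence
$f'=0$, that is, $f\in V_i$.

Put $r=\min(s,m-1)$. The coefficient of $t^r$ in $\omega^sf$ is
$\binom sr x^{s-r}f$, and it vanishes. Either $s-r=0$ or
$2i+(s-r)\leq l$, and in both cases $f=0$.
\end{proof}

\section{The $g$-inequalities for coloop-free matroids}
\label{main}

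\begin{theorem}\label{good}
Every coloop-free matroid has a good pair.
\end{theorem}

\begin{corollary}\label{numbers}
Every coloop-free matroid of rank $k$ satisfies (\ref{less}) and the
$g$-inequalities (\ref{gineq}).
\end{corollary}

\begin{proof}[Proof of the Corollary]
Take a good pair and let $R=R(M,a)$. For $i\leq j\leq k-i$ the map
$\omega^{j-i}:R_i\to R_j$ is injective, which gives (\ref{less}). In
particular $g_i=\dim(R/\omega R)_i$ for $i\leq k/2$. Macaulay's theorem
\cite[Section II.2]{stanley-book} says that the Hilbert function $H$ of
a quotient of $S$ by a homogeneous ideal satisfies
$H(i+1)\leq H(i)^{\langle i\rangle}$ for $i\geq1$. Applied to
$R/\omega R$ it gives (\ref{gineq}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{good}]
We use induction on $|E|$. If $E$ is empty, the ring is $\C$ and $k=0$.
Otherwise the dual matroid $M^*$ is loopless and has a flat $P$ of rank
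one, that is, a series class of $M$. Let $m=|P|$. The circuits of $M$
are the complements of the hyperplanes of $M^*$, so
\begin{equation}\label{series}
\mbox{every circuit of $M$ contains $P$ or is disjoint from $P$.}
\end{equation}
The minors $N=M\setminus P$ and $M/P$ are coloop-free, because their
duals $M^*/P$ and $M^*\setminus P$ are loopless. The matroid $N$ has
corank $d-1$, hence rank $k-m+1$.

Let $M'$ be the direct sum of $N$ and a single circuit on $P$. It has
rank $k$, and
$$h_{M'}=(1+z+\dots+z^{m-1})\,h_N.$$
By (\ref{series}), its independent sets are the independent sets of $M$
that do not contain $P$.

\medskip\noindent{\em Step 1: $M'$ has a good pair.}
By induction $N$ has a good pair $(\bar a,x)$, in the variables
$y_1,\dots,y_{d-1}$. Put $t=y_d$, and let $a_e=\bar a_e$ for $e\notin P$
and $a_e=t$ for $e\in P$. A basis of $M'$ consists of a basis of $N$ and
all but one element of $P$, so $a$ is admissible for $M'$. The ring
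$$R(M',a)=R(N,\bar a)[t]/(t^m)$$
has Hilbert series $h_{M'}$. By Lemma~\ref{diff} it satisfies
${\rm IHL}(k)$ for $x+t$.

\medskip\noindent{\em Step 2: from $M'$ to $M$.}
If $P$ is dependent then $M=M'$ and we are done. Otherwise $M/P$ has
rank $k-m$ and corank $d$. Sorting the independent sets by whether they
contain $P$ gives
\begin{equation}\label{rec}
h_M=h_{M'}+z^mh_{M/P}.
\end{equation}
Choose $(a,\omega)$ so that $a$ is admissible for $M$, the pair is good
for $M'$, and $(a|_{E\setminus P},\omega)$ is good for $M/P$. This is
possible because each of the three conditions is Zariski open and
non-empty, by Lemma~\ref{points}, Step 1 and induction.

By (\ref{series}) we have $R(M',a)=R(M,a)/(a_P)$. If $C$ is a circuit of
$M/P$, then $C\cup P$ is dependent in $M$, so $a_Pa_C=0$ in $R(M,a)$.
Hence there is an exact sequence of graded $S$-modules
\begin{equation}\label{seq}
R(M/P,a|_{E\setminus P})(-m)\xrightarrow{\ a_P\ }R(M,a)
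\longrightarrow R(M',a)\longrightarrow0,
\end{equation}
where $(-m)$ raises degrees by $m$. By (\ref{rec}) the dimensions of the
outer rings add up to $h_M(1)$. By Lemma~\ref{points} the middle ring
has at least this dimension. So the first map is injective, and $R(M,a)$
has Hilbert series $h_M$.

Finally let $f\in R(M,a)_i$ satisfy $\omega^sf=0$, where $2i+s\leq k$.
Its image in $R(M',a)$ is zero by ${\rm IHL}(k)$. So $f=a_Pu$, where $u$
has degree $i-m$ and $\omega^su=0$ in the ring of $M/P$. As
$2(i-m)+s\leq k-m$, we get $u=0$. Thus $(a,\omega)$ is good for $M$.
\end{proof}

\begin{remark}
1. The proof works over any field of characteristic zero.

2. In \cite[Section 5]{hausel} the Lefschetz element is $\sum_ex_e$. This
is only a normalization. By openness there is a good pair with
$\omega=\sum_e\lambda_ea_e$ and all $\lambda_e\neq0$, and replacing $a_e$
by $\lambda_ea_e$ does not change $R(M,a)$. The $k$ linear forms of
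Section~\ref{rings} are a system of parameters for the face ring, since
the quotient is finite dimensional.
\end{remark}

\section{The cohomology of toric hyperk\"ahler varieties}
\label{hk}

Let $A=[a_1,\dots,a_n]$ be an integer matrix defining a surjection
$\mathbb Z^n\to\mathbb Z^d$, and let $Y=Y(A,\theta)$ be the toric
hyperk\"ahler variety of a generic $\theta$. Let $M$ be the dual of the
matroid of the columns of $A$, so that $k=n-d$. Regard the columns as
linear forms in $S$. We use the following description from
\cite{hausel-sturmfels} (see Theorem 1.1 there).
\begin{itemize}
\item $H^*(Y,\C)\cong R(M,a)$, with $H^{2i}$ corresponding to degree $i$.
\item Restriction to the {\em core} of $Y$ is an isomorphism on
cohomology. The core is a finite union of projective toric varieties of
dimension at most $k$, which are smooth if $Y$ is.
\end{itemize}

\begin{theorem}\label{hyper}
Suppose that $M$ is coloop-free. Then
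$$\omega^{k-2i}:H^{2i}(Y,\C)\to H^{2k-2i}(Y,\C)$$
is injective for all $i\leq k/2$ in each of the following cases:
\begin{itemize}
\item[(a)] $\omega$ lies in a suitable non-empty Zariski open subset of
$H^2(Y,\C)$;
\item[(b)] $Y$ is smooth and $\omega$ is the class of a K\"ahler form.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We show by induction that if $a$ is any complex representation of
the dual of a coloop-free matroid $M$, then $(a,\omega)$ is good for
some $\omega$. Keep the notation of Section~\ref{main}. The $a_e$ with
$e\in P$ are proportional, so after rescaling them and choosing
coordinates they all equal $t$. For $e\notin P$ write
$a_e=\bar a_e+\mu_et$, with $\bar a_e$ free of $t$. Then $\bar a$
represents $N^*$, and by induction some $(\bar a,x)$ is good for $N$.

Let $a(\varepsilon)$ be obtained by replacing each $\mu_e$ by
$\varepsilon\mu_e$. By Step 1, $(a(\varepsilon),x+t)$ is good for $M'$ at
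$\varepsilon=0$, and hence at some $\varepsilon\neq0$. The substitution
$t\mapsto t/\varepsilon$ shows that $(a,x+t/\varepsilon)$ is good for
$M'$. Since $a|_{E\setminus P}$ represents $(M/P)^*$, Step 2 now applies
with $a$ fixed and only $\omega$ varying.

(b) The same induction shows that the socle of $R(M,a)$ lies in degree
$k$. Indeed, put $R'=R(M',a)$. The surjections
$R(N,\bar a)\to t^rR'/t^{r+1}R'$ for $0\leq r<m$ are bijective by
dimension. So the socle of $R'$ is contained in
$t^{m-1}R'\cong R(N,\bar a)(1-m)$, and lies in degree $k$ by induction.
If $M\neq M'$, the socle of the first term of (\ref{seq}) also lies in
degree $k$, and the claim follows.

Thus every non-zero $f\in H^{2i}(Y,\C)$ has a non-zero multiple in
$H^{2k}(Y,\C)$. This multiple is non-zero on some $k$-dimensional
component $X$ of the core, because the fundamental classes of these
components span its homology in degree $2k$. Hence $f|_X\neq0$. The
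classical Hard Lefschetz theorem \cite{griffiths-harris} says that
$\omega^{k-2i}:H^{2i}(X,\C)\to H^{2k-2i}(X,\C)$ is bijective for a
K\"ahler class on a compact complex manifold $X$ of dimension $k$. So
$\omega^{k-2i}f\neq0$.
\end{proof}

\begin{remark}
Part (a) uses no Hodge theory and includes orbifolds. Its rescaling is a
standard degeneration; compare \cite{herzog-popescu}. Part (b) contains
\cite[Theorem 4.1]{hausel}. The statement on the socle is due to Stanley
\cite[Section III.3]{stanley-book}, and the last paragraph of the proof
is the argument of \cite{hausel-sturmfels} and of the second proof in
\cite{hausel}. Nothing in this section is used for Theorem~\ref{good} or
Corollary~\ref{numbers}.
\end{remark}

\end{document}
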